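# Sharp space-time localisation and exact large-field tails for the dynamic $\Phi^4_3$ model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moinat and Weber bounded solutions of the $\Phi^4_3$ equation independently of their boundary data, with stretched exponential moments of every order below one. We prove this bound with exponential moments and with the exact constant in the boundary blow-up, and we show that both are optimal. We also prove localisation in $L^\infty_tL^4_x$ and $L^6_{t,x}$ with sharp constants. For arbitrary boundary data, spatial averages of the solution therefore have quartic tails and space-time averages have sextic tails, with explicit rates. In particular we find the critical constant in the Hairer–Steele bound for the $\Phi^4_3$ measure.

## 1. Introduction

### Setting

Fix $L>0$ and $m\in\mathbb R$. For $0<R<\min(1,L)$ put
$$B=(-L,L)^3,\quad P=(0,1]\times B,\quad B_R=[-L+R,L-R]^3,\quad P_R=[R^2,1]\times B_R .$$
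Write $\mathcal L=\partial_t-\Delta$, $\ell\cdot(t,x)=(\ell^2t,\ell x)$ and $\mathcal C^\alpha=B^\alpha_{\infty,\infty}$. Let $G$ be the heat kernel.

Let $\xi$ be white noise on $\mathbb R\times\mathbb R^3$. Let $\rho\ge0$ be smooth, even in $x$, of integral one, and supported in $\{|t|+|x|^2\le 1\}$. For $\delta\in(0,1]$ set $\rho_\delta(z)=\delta^{-5}\rho(\delta^{-1}\cdot z)$ and $\xi_\delta=\rho_\delta*\xi$. We study
$$\mathcal Lu=-u^3+\mathfrak c_\delta u+\xi_\delta,\qquad \mathfrak c_\delta=3C_1(\delta)-9C_2(\delta)+m. \tag{1}$$
Here $C_1,C_2$ are the renormalisation constants of [H, §10.5]. They have the standard asymptotics
$$C_1(\delta)=a_1\delta^{-1}+O(1),\qquad C_2(\delta)=a_2\log\delta^{-1}+O(1). \tag{2}$$

A *solution* is any $u\in C^\infty(P)$ satisfying (1). No boundary condition or adaptedness is assumed. Let $X=G*\xi_\delta$ be the stationary solution of the linear equation, which exists because $G*\rho_\delta\in L^2(\mathbb R^4)$. Put $v=u-X$. Constants never depend on $\delta$ or on the solution.

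### Previous results

Moinat and Weber [MW] proved that all solutions satisfy $\|v\|_{L^\infty(P_R)}\le C\max\{R^{-1},\mathcal Z\}$. Their $\mathcal Z$ is built from the noise and has $\mathbb E\exp(c\mathcal Z^{1-2\epsilon})<\infty$. They remark that this just falls short of exponential integrability.

The bound was extended to the full subcritical regime by Chandra, Moinat and Weber [CMW], and to general coercive equations by Chevyrev and Gubinelli [CG]. For $\Phi^4_3$, the integrability exponents deduced from such a priori bounds are again below one; see [GH] and [BHT, §1].

For the invariant measure, Hairer and Steele [HS] proved that $\exp(\beta\langle\Phi,\psi\rangle^4)$ is integrable for sufficiently small $\beta$. They expected the exponent $4$ to be optimal. Their proof uses the Gibbs structure of the measure, so it does not apply to general solutions. The large deviation principles of [HW, KM] concern small noise in a fixed volume, which is a different regime from large fields.

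### New results

Let $U_0=(2t)^{-1/2}$, let $U_1,\dots,U_6$ be the six functions $\sqrt2/(L\pm x_i)$, and let $U=\sum_jU_j$. Each $U_j$ solves $\mathcal LU_j=-U_j^3$ and blows up on one face of the parabolic boundary.

**Theorem 1 (sharp localisation).** For each $\eta\in(0,\frac12]$ there are $c>0$ and a random variable $\mathcal Z$ with $\sup_\delta\mathbb Ee^{c\mathcal Z}<\infty$ such that, on $P$:

(a) every solution satisfies $|v|\le(1+\eta)U+\mathcal Z$;

(b) for each $j$, the supremum over all solutions satisfies $\sup_u v\ge(1-\eta)U_j-3\sum_{k\ne j}U_k-\mathcal Z$.

The exponential tail is optimal:

(c) For each $R$ there is $C$ such that, for large $\lambda$ and $\delta\le\delta(\lambda)$, with probability at least $e^{-C\lambda}$ every solution has $\|v\|_{L^\infty(P_R)}\ge\lambda$.

In weaker norms the solution has lighter tails than $X$. We therefore replace $X$ by a field obeying a deterministic bound.

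**Theorem 2 (localisation in $L^4$ and $L^6$).** Given $R$, $\eta>0$ and $\alpha>\frac12$, there are $C,\delta_0>0$ such that the following holds for $\delta\le\delta_0$ and $r\ge0$. With probability at least $1-e^{-r^2/2}$ there is a smooth $Y$ with $\sup_{t\in[0,1]}\|Y(t)\|_{\mathcal C^{-\alpha}}\le C$ such that every solution satisfies
$$\max\Big\{\sup_{R^2\le t\le1}\|(u-Y)(t)\|_{L^4(B_R)}^4,\ \|u-Y\|^6_{L^6(P_R)}\Big\}\le(1+\eta)r^2+C .$$

A *limit solution* is a limit in law of random solutions along a sequence $\delta\to0$, in $C((0,1];\mathcal C^{-s}_{\rm loc}(B))$ for some $s$.

**Theorem 3 (exact tails).** Let $t\in(0,1]$. The following hold uniformly over all limit solutions $u$.

(a) For nonzero $\psi\in C_c^\infty(B)$,
$$\lim_{\lambda\to\infty}\lambda^{-4}\log\mathbb P\big(\langle u(t),\psi\rangle\ge\lambda\big)=-\tfrac12\|\psi\|_{L^{4/3}}^{-4}.$$

(b) For nonzero $\Psi\in C_c^\infty((0,1)\times B)$,
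$$\lim_{\lambda\to\infty}\lambda^{-6}\log\mathbb P\big(\langle u,\Psi\rangle\ge\lambda\big)=-\tfrac12\|\Psi\|_{L^{6/5}}^{-6}.$$

(c) Let $\chi\in C_c^\infty(B)$ equal $1$ on some ball. Put $\beta=1/(1-\alpha)$ for $\frac12<\alpha\le\frac34$, and $\beta=4$ for $\alpha\ge\frac34$. For large $\lambda$,
$$e^{-C\lambda^\beta}\le\mathbb P\big(\|\chi u(t)\|_{\mathcal C^{-\alpha}}\ge\lambda\big)\le e^{-c\lambda^\beta}.$$

**Corollary 4.** Let $\nu$ be the invariant measure of the $\Phi^4_3$ dynamics on a torus of side larger than $2L$, or a weak infinite-volume limit of such measures. Then (a) and (c) of Theorem 3 hold under $\nu$. In particular, $\int \exp(\beta\langle\Phi,\psi\rangle^4)\,d\nu$ is finite for $\beta<\frac12\|\psi\|_{L^{4/3}}^{-4}$ and infinite for $\beta>\frac12\|\psi\|_{L^{4/3}}^{-4}$.

The improvement is in sharpness. We treat the scalar three-dimensional equation of [MW], and not the wider classes in [CMW, CG].

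### Method

We use no earlier a priori bound. Hairer's short-time theory supplies reference solutions on small boxes, and we compare an arbitrary solution with them. Rescaling to small noise is also the starting point of [CG]. The supremum bound follows from a version of Evans's perturbed test function method [E].

For the integral bounds we use the quotient $(u-u^0)/(u^1-u^0)$, where $u^0,u^1$ are reference solutions. Its equation contains neither the noise nor the renormalisation constants. It has the form obtained in [JP] by an exponential transform. Combining energy and Besov estimates, in the spirit of [MoW], we bound it with an arbitrary $L^2$ forcing. Gaussian isoperimetry turns this into tail bounds, as it does for rough differential equations in [CLL].

## 2. Reference solutions

### The input from the local theory

Let $\mathbb T=(\mathbb R/10\mathbb Z)^3$, $\kappa=\frac1{100}$ and $\gamma=\frac{11}{10}$. Let $K$ be the truncated heat kernel of [H]. It is supported in the unit ball, and $G-K$ is smooth. Let $\zeta$ be white noise on $\mathbb R\times\mathbb T$ and let $\delta'\in(0,1]$. We use two facts from [H]; see [HW] for the formulation with a noise strength $\sigma$.

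**(H1)** [H, Proposition 9.5, Theorems 10.7 and 10.22]. Let $\mathbf Z$ consist of the renormalised model over $\zeta_{\delta'}$ and the process $K*\zeta_{\delta'}\in C_t\mathcal C^{-1/2-\kappa}$. On bounded time intervals, its norm has moments of all orders, uniformly in $\delta'$. A component containing $n$ copies of the noise is a polynomial of degree at most $n$ in $\zeta$.

Let $\mathbf Z^\sigma$ be obtained by multiplying each such component by $\sigma^n$.

**(H2)** [H, Theorem 7.8, Propositions 9.8 and 9.10]. For smooth $F$ and a smooth initial datum, the solution of
$$\mathcal Lu=-u^3+\big(3\sigma^2C_1(\delta')-9\sigma^4C_2(\delta')+\mu\big)u+\sigma\zeta_{\delta'}+F \tag{3}$$
is the reconstruction of a modelled distribution $\Phi$ over $\mathbf Z^\sigma$, where
$$\Phi=\mathcal I\Xi+f\mathbf 1-\mathcal I\big((\mathcal I\Xi)^3\big)-3f\,\mathcal I\big((\mathcal I\Xi)^2\big)+f'\cdot\mathbf X,\qquad u=\sigma K*\zeta_{\delta'}+f. \tag{4}$$
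Suppose the model, $\mu$, and the $C^4$ norms of the data range over bounded sets. Then $\Phi$ exists on a common time interval. Away from the initial time it is bounded in $\mathcal D^\gamma$ and depends Lipschitz continuously on the model and on $\mu$. (The terms $\mu u+F$ need no renormalisation and are covered by Theorem 7.8 there.)

A *test function* is a smooth $\varphi$ on $\mathbb R\times\mathbb T$ with $\|\varphi\|_{C^6}\le2$. We solve (3) with $F=\mathcal L\varphi+\varphi^3$ and with initial datum given by $\varphi$. Fix $\tau\in(0,1]$ so that (H2) gives existence time $3\tau$ for all test functions, whenever $|\mu|\le1$ and the model is within distance $1$ of $\mathbf Z^0$. Put
$$Q=[-\tau,0]\times[-1,1]^3\ \subset\ \Sigma=[-\tau,0]\times\mathbb T .$$

### Rescaling

Given $z_0$ and $\ell\in(0,1]$, write $\hat u(z)=\ell u(z_0+\ell\cdot z)$, and define $\hat X,\hat v$ in the same way. The field $\hat\xi(z)=\ell^{5/2}\xi(z_0+\ell\cdot z)$ is a white noise. Equation (1) becomes $\mathcal N\hat u=0$, where
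$$\mathcal Ng=\mathcal Lg+g^3-\ell^2\mathfrak c_\delta\, g-\sqrt\ell\,\hat\xi_{\delta/\ell}.$$
An additional forcing $h$ in (1) gives $\mathcal N\hat u=\hat h$ with $\hat h(z)=\ell^3h(z_0+\ell\cdot z)$. Rescaling multiplies each of
$$\int v^4\,dx,\qquad \int v^6\,dz,\qquad \int h^2\,dz \tag{5}$$
by the same factor $\ell$.

Call $(z_0,\ell)$ *$\epsilon$-good* if the following hold, with a fixed constant $N$ given by the next proof.

**(G1)** For every test function $\varphi$ there is $u^\varphi\in C^\infty(\Sigma)$ with
$$\mathcal Nu^\varphi=\mathcal L\varphi+\varphi^3,\qquad |u^\varphi-\hat X-\varphi|\le\epsilon\qquad\text{on }Q.$$

**(G2)** For the constant test functions $0$ and $1$, the difference $p=u^1-u^0$ satisfies $|p-1|\le2\epsilon$ on $\Sigma$, and
$$\sup_t\big(\|u^0(t)\|_{\mathcal C^{-0.55}}+\|p(t)\|_{\mathcal C^{0.95}}\big)\le N.$$

**Lemma 5.** For each $\epsilon\in(0,\frac1{10}]$ there are $c,C>0$ and events $\Omega^\epsilon_\ell$, $\ell\in(0,1]$, of probability at least $1-Ce^{-c/\ell}$, on which:

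- if $\ell\ge\delta$, then $(z_0,\ell)$ is $\epsilon$-good for every $z_0\in P$;
- if $\ell<\delta$, then $\ell\|X\|_{L^\infty(P)}\le\epsilon$ and $\ell^2|\mathfrak c_\delta|\le\epsilon$.

*Proof.* We may assume $\ell$ is small, since otherwise we can take the empty event and enlarge $C$.

Let $\ell<\delta$. Then $\ell^2|\mathfrak c_\delta|\le C\ell$ by (2). In law, $X$ is $\delta^{-1/2}$ times a fixed smooth stationary Gaussian field evaluated at $\delta^{-1}\cdot z$. A union bound gives
$$\mathbb P\big(\ell\|X\|_{L^\infty(P)}>\epsilon\big)\le C\delta^{-5}e^{-c\delta/\ell^2}\le C\ell^{-5}e^{-c/\ell},$$
which suffices after decreasing $c$.

Let $\ell\ge\delta$, and put $Q^+=[-2\tau,0]\times[-2,2]^3$. Choose $O(\ell^{-5})$ points $z_*$ so that each box $z_0+\ell\cdot Q$ with $z_0\in P$ lies in some $z_*+\ell\cdot Q^+$. The class of test functions is translation invariant. By a union bound it is enough to rescale at one $z_*$ and prove (G1) and (G2) with $Q^+$ and $[-2\tau,0]\times\mathbb T$ in place of $Q$ and $\Sigma$.

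Put $\sigma=\sqrt\ell$ and $\delta'=\delta/\ell$. By (2),
$$\ell^2\mathfrak c_\delta=3\sigma^2C_1(\delta')-9\sigma^4C_2(\delta')+\mu,\qquad|\mu|\le C\ell .$$
Let $\zeta$ be the periodic extension of $\hat\xi$ from $\mathbb R\times[-5,5)^3$. On $Q^+$ we have $\zeta_{\delta'}=\hat\xi_{\delta'}$ and
$$\hat X-\sigma K*\zeta_{\delta'}=\sigma(G-K)*\hat\xi_{\delta'}. \tag{6}$$
The function $G-K$ and all its derivatives lie in $L^2(\mathbb R^4)$. So the supremum of $|(G-K)*\hat\xi_{\delta'}|$ on $Q^+$ has Gaussian tails, uniformly in $\delta'$.

The distance from $\mathbf Z^\sigma$ to $\mathbf Z^0$ is at most a finite sum $\sum_{n\ge1}\sigma^nN_n$, where $N_n$ is the norm of the components with $n$ noises. By (H1) and Gaussian hypercontractivity, $\mathbb P(N_n>s)\le C\exp(-cs^{2/n})$. Hence, for any $\epsilon'>0$, this distance and the supremum of (6) are both at most $\epsilon'$ outside an event of probability $Ce^{-c/\sigma^2}=Ce^{-c/\ell}$.

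Let $u^\varphi$ solve (3) with $F=\mathcal L\varphi+\varphi^3$ and $u^\varphi(-3\tau)=\varphi(-3\tau)$. For the model $\mathbf Z^0$ and $\mu=0$, the coefficient $f$ in (4) equals $\varphi$. By (H2), therefore,
$$|f-\varphi|\le C(\epsilon'+\ell)\quad\text{on }[-2\tau,0]\times\mathbb T,$$
uniformly in $\varphi$. For small $\epsilon'$ and $\ell$ this gives (G1), the bound on $p-1$, and the bound on $u^0$.

Finally, the difference of the expansions (4) for $\varphi=1$ and $\varphi=0$ has the form $p\mathbf 1-3p\,\mathcal I((\mathcal I\Xi)^2)+p'\cdot\mathbf X$. Its lowest positive homogeneity is $1-2\kappa>0.95$. The $\mathbf 1$-component of its $\mathcal D^\gamma$ bound gives the Hölder bound on $p$. ∎

## 3. Proof of Theorem 1(a) and (b)

**Lemma 6.** For every $\theta>0$ there is $\epsilon>0$ with the following property. Suppose $\Omega_\ell^\epsilon$ holds, $u$ is a solution, and $z_0\in P$. If $\ell\ge\delta$, suppose also that $z_0+\ell\cdot Q\subset P$. Let $\varphi$ be a test function with $\|\varphi\|_{C^6}\le1$ and $\varphi(0)=\hat v(0)$. Then neither of the following can hold throughout the part of $Q$ where $\hat v$ is defined:

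(i) $\hat v\le\varphi$ and $\mathcal L\varphi+\varphi^3\ge\theta$;

(ii) $\hat v\ge\varphi$ and $\mathcal L\varphi+\varphi^3\le-\theta$.

*Proof.* We exclude (i); the other case is symmetric.

If $\ell<\delta$, then at the maximum point $0$ of $\hat v-\varphi$,
$$0\le\mathcal L(\hat v-\varphi)=-(\varphi+\hat X)^3+\ell^2\mathfrak c_\delta(\varphi+\hat X)-\mathcal L\varphi\le-\theta+9\epsilon .$$
This is false for small $\epsilon$.

If $\ell\ge\delta$, fix $q\in C_c^\infty(\mathbb R\times\mathbb T)$ with $q(0)=-1$ and $q\ge1$ on the parabolic boundary of $Q$. For small $\epsilon$, $\tilde\varphi=\varphi+2\epsilon q$ is a test function with $\mathcal L\tilde\varphi+\tilde\varphi^3\ge0$ on $Q$. By (G1), $\mathcal Nu^{\tilde\varphi}\ge0=\mathcal N\hat u$ on $Q$, and $u^{\tilde\varphi}\ge\hat X+\varphi\ge\hat u$ on the parabolic boundary. Both functions are smooth, so the classical comparison principle gives
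$$\hat u(0)\le u^{\tilde\varphi}(0)\le\hat X(0)+\varphi(0)-\epsilon=\hat u(0)-\epsilon,$$
a contradiction. ∎

**Choice of scale.** Let $\tilde U_j$ be translates of the $U_j$, let $\tilde U=\sum\tilde U_j$, and let $M>0$. Consider $\varphi=\sum b_j\tilde U_j\pm M$ with $|b_j|\le3$, and a point $z_0$ where all $\tilde U_j$ are positive and finite. Let $\ell$ be the power of two with
$$c_0/2<\ell\big(\tilde U(z_0)+M\big)\le c_0, \tag{7}$$
where $c_0<1$ is a small absolute constant.

The rescaled $\tilde U_j$ have the form $(2(t+T))^{-1/2}$ with $T\ge1/(2c_0^2)$, or $\sqrt2/(d\pm x_i)$ with $d\ge\sqrt2/c_0$. So they are smooth on $[-2,2]^4$, vary there by a factor of at most $2$, and have $C^6$ norm $O(c_0)$. After multiplication by a fixed cutoff equal to $1$ near $Q$, the function $\hat\varphi$ is a test function of norm at most $1$. Moreover,
$$\ell^3\,\frac\eta{36}(\tilde U+M)^3\ge\theta:=\frac{\eta}{36}\Big(\frac{c_0}4\Big)^3\quad\text{on }z_0+\ell\cdot Q. \tag{8}$$

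Take $\epsilon$ from Lemma 6 for this $\theta$, and define
$$\mathcal Z=\sup\big(\{1\}\cup\{2^n:\ n\ge0,\ \Omega^\epsilon_{2^{-n}}\text{ fails}\}\big).$$
Lemma 5 gives $\mathbb P(\mathcal Z>\lambda)\le Ce^{-c\lambda}$. If $M>\mathcal Z$, then $\Omega_\ell^\epsilon$ holds for the scale (7).

**Proof of (a).** Obtain $\tilde U_j$ by moving each singular face inward by a small $s>0$. On the smaller cylinder $v$ is bounded, so $M=\max(v-(1+\eta)\tilde U)$ is attained at some $z_0$.

Suppose $M>\mathcal Z$. Then $\varphi=(1+\eta)\tilde U+M$ touches $v$ from above at $z_0$, and $z_0+\ell\cdot Q$ lies in the smaller cylinder. Since $\mathcal L\tilde U\ge-\tilde U^3$,
$$\mathcal L\varphi+\varphi^3\ge\eta\tilde U^3+M^3\ge\tfrac\eta4(\tilde U+M)^3 .$$
By (8), this contradicts Lemma 6(i). Hence $M\le\mathcal Z$, and we let $s\to0$. The lower bound on $v$ follows in the same way from Lemma 6(ii). ∎

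**Proof of (b).** Obtain $\tilde U_j$ by moving the $j$th face outward by $s\in(0,\delta^2]$, and put $\tilde U_k=U_k$ for $k\ne j$. Let $u\in C(\bar P)\cap C^\infty(P)$ solve the classical Dirichlet problem for (1), with constant data so large that $v\ge\tilde U_j$ on the parabolic boundary. Set
$$M=\sup_P\Big((1-\eta)\tilde U_j-3\sum_{k\ne j}U_k-v\Big).$$

Suppose $M>\mathcal Z$. Then the supremum is attained at some $z_0\in P$. With $W=3\sum_{k\ne j}U_k+M$, the function $\varphi=(1-\eta)\tilde U_j-W$ touches $v$ from below there. We have $3\sum_{k\neq j} U_k^3\le W^3/9$, and $(a-W)^3\le a^3-W^3/4$ for all real $a$. Therefore
$$\mathcal L\varphi+\varphi^3\le-\tfrac34\eta\,\tilde U_j^3-\tfrac5{36}W^3\le-\tfrac\eta{36}(\tilde U+M)^3.$$
If $\ell\ge\delta$, then $s\le\ell^2$, so (7) implies $z_0+\ell\cdot Q\subset P$. This contradicts Lemma 6(ii). Hence $M\le\mathcal Z$, and we let $s\to0$. ∎

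## 4. Localisation with square-integrable forcing

Write $\int_t$ for the spatial integral at time $t$, and $\int_{\le t}$ for the space-time integral up to time $t$. For functions $h,\bar w$ on a set $D$, put
$$\bar h=\mathcal L\bar w+\bar w^3,\qquad E_D=1+\int_D\big(h^2+\bar w^6+|\nabla\bar w|^2+|\nabla^2\bar w|^2\big).$$
A *cutoff* is a smooth $\chi:Q\to[0,1]$ vanishing near the parabolic boundary. The letter $C_0$ denotes numerical constants. In the next proposition we work in rescaled variables and drop the hats.

**Proposition 7.** Let $(z_0,\ell)$ be $\epsilon$-good with $\epsilon\le\frac1{10}$, and let $\chi$ be a cutoff. Let $u,\bar w\in C^\infty(Q)$, $h=\mathcal Nu$ and $v=u-X$. Then, for $t\in[-\tau,0]$,
$$\max\Big\{\int_t\chi v^4,\int_Q\chi v^6\Big\}\le(1+C_0\epsilon)\int_Q\chi h^2+C_\chi E_Q^{29/30}, \tag{9}$$
$$\int_t\chi(v-\bar w)^4+\int_{\le t}\chi(v-\bar w)^6\le C_0\int_{\le t}\chi(h-\bar h)^2+C_0\epsilon\int_Q\chi(h^2+\bar w^6)+C_\chi E_Q^{29/30}. \tag{10}$$
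The constant $C_\chi$ does not depend on $\epsilon$ or $\ell$.

*Proof.* **Step 1: the quotient.** Let $V=3(u^0)^2-\ell^2\mathfrak c_\delta$ and $d=u-u^0$. Since $\mathcal Nu^0=0$ and $\mathcal Nu^1=1$,
$$(\mathcal L+V)d=-d^3-3u^0d^2+h,\qquad(\mathcal L+V)p=-p^3-3u^0p^2+1 .$$
Put $w=d/p$. The identity $(\mathcal L+V)(pw)=p\mathcal Lw-2\nabla p\cdot\nabla w+w(\mathcal L+V)p$ eliminates $V$ and gives
$$\mathcal Lw=-p^2w^3+S(w)+h/p,\qquad S(w)=b\cdot\nabla w+Z_2w^2+Z_1w, \tag{11}$$
where
$$b=2\nabla\log p,\qquad Z_2=-3pu^0,\qquad Z_1=p^2+3pu^0-p^{-1}.$$
By (G2), $b$ is bounded in $L^\infty_t\mathcal C^{-0.05}$ and $Z_1,Z_2$ are bounded in $L^\infty_t\mathcal C^{-0.55}$. Since $v=(u^0-X)+pw$, we also have
$$|v-w|\le\epsilon+2\epsilon|w|. \tag{12}$$

**Step 2: $S$ is of lower order.** Let $\Delta_j$ be the spatial Littlewood–Paley blocks, and set
$$\|g\|_{s,q}=\sup_{j\ge-1}2^{js}\|\Delta_jg\|_{L^q(\Sigma)},\qquad[g]=1+\|g\|_{L^6(\Sigma)}+\|g\|_{1.4,\,2}^{1/3}.$$
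We use three standard facts about these norms [BCD, Chapter 2].

- For $0<s<1$, $\ \|g\|_{s,q}\simeq\|g\|_{L^q}+\sup_{|y|\le1}|y|^{-s}\|g(\cdot,\cdot+y)-g\|_{L^q}$.
- For $0<s'<s$, $\ \|Zg\|_{-s',q}\lesssim\|Z\|_{-s',\infty}\|g\|_{s,q}$.
- If $g(-\tau)=0$, then $\|g\|_{s+2,2}\lesssim\|\mathcal Lg\|_{s,2}$ (the Schauder estimate).

Suppose $[g]\le M$. Hölder's inequality on each block gives
$$\|g\|_{1.4\vartheta,\ 6/(1+2\vartheta)}\lesssim M^{1+2\vartheta},\qquad0\le\vartheta\le1.$$
Taking $\vartheta=0.1,\ 0.4,\ 0.8$, we obtain
$$\|g\|_{0.14,\,6/1.2}\lesssim M^{1.2},\qquad\|g\|_{0.56,\,6/1.8}\lesssim M^{1.8},\qquad\|\nabla g\|_{0.12,\,6/2.6}\lesssim M^{2.6}.$$

Now let $[g_i]\le M$ for all $i$. Expand a finite difference of a product by the Leibniz rule, and bound the factors $g_i$ that carry no difference in $L^6$. This gives
$$\begin{aligned}\|g_1\cdots g_k\|_{0.56,\ 6/(k+0.8)}&\lesssim M^{k+0.8}&&(1\le k\le5),\\ \|g_1\cdots g_k\nabla g_0\|_{0.12,\ 6/(k+2.8)}&\lesssim M^{k+2.8}&&(0\le k\le3).\end{aligned}$$
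In the second line, a difference falling on $\nabla g_0$ costs $M^{k+2.6}$, and one falling on some $g_i$ costs $M^{(k-1)+1.2+2.6}$.

Since $0.56>0.55$ and $0.12>0.05$, the product estimate yields, for $[g],[\tilde g]\lesssim M$,
$$\|\chi S(g)\|_{-0.55,2}\lesssim\|\chi\|_{C^2}M^{2.8},\qquad\|\chi S(g)\tilde g^3\|_{-0.55,1}\lesssim\|\chi\|_{C^2}M^{5.8}. \tag{13}$$

**Step 3: the energy inequality.** Let $e=w-\bar w$ and $H=h/p-\bar h+(1-p^2)\bar w^3$. By (11),
$$\mathcal Le=-p^2(w^3-\bar w^3)+H+S(w).$$
Multiply by $\chi e^3$, use $\mathcal L(e^4)\le4e^3\mathcal Le$, and integrate:
$$\frac14\int_t\chi e^4+\int_{\le t}\chi p^2(w^3-\bar w^3)e^3\le\int_{\le t}\chi He^3+\mathcal E, \tag{14}$$
$$\mathcal E=\frac14\int_{\le t}e^4(\partial_t+\Delta)\chi+\int_{\le t}\chi S(w)e^3.$$
Any $f$ satisfies $|\int_{\le t}f|\le\|\Delta_{-1}f\|_{L^1(\Sigma)}$. Suppose that $w$ and $\bar w$ agree near $\operatorname{supp}\chi$ with functions $g,\bar g$ on $\Sigma$ such that $[g],[\bar g]\le M$. Then (13) gives
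$$|\mathcal E|\lesssim\|\chi\|_{C^2}M^{5.8}. \tag{15}$$

**Step 4: closing the estimate.** Choose cutoffs $\chi_n$, $n\ge0$, such that $\chi_0=1$ near $\operatorname{supp}\chi$, $\chi_{n+1}=1$ near $\operatorname{supp}\chi_n$, and $\|\chi_n\|_{C^2}\lesssim4^n$. Put $M_n=[\chi_nw]$ and $E=E_Q$.

Apply (14) and (15) with the cutoff $\chi_n$ and with $\bar w=0$. By Young's inequality,
$$\int_Q\chi_nw^6\lesssim E+4^nM_{n+1}^{5.8}.$$
With $g=\chi_{n+1}w$ we also have
$$\mathcal L(\chi_nw)=\chi_n(h/p-p^2w^3)+\chi_nS(g)+g\,\mathcal L\chi_n-2\nabla\chi_n\cdot\nabla g .$$
Since $2-0.55>1.4$, the Schauder estimate and (13) give
$$\|\chi_nw\|_{1.4,2}^2\lesssim E+\int_Q\chi_nw^6+16^nM_{n+1}^{5.6}.$$

Combine the two bounds and apply Young's inequality with $\omega=16^{-31}$:
$$M_n^6\le CE+C16^nM_{n+1}^{5.8}\le\omega M_{n+1}^6+C16^{30n}E .$$
Since $w$ is smooth, $M_n\le C(w)4^n$, so $\omega^nM_n^6\to0$. Iteration gives $M_0^6\lesssim E$. Also $[\chi_0\bar w]^6\lesssim E$, by the definition of $E$. For the original $\chi$ and $\bar w$, (15) therefore gives $|\mathcal E|\le C_\chi E^{29/30}$.

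**Step 5: the constants.** For $\bar w=0$, (14) reads
$$\frac14\int_t\chi w^4+\int_{\le t}\chi p^2w^6\le\int_{\le t}\chi p^{-1}hw^3+C_\chi E^{29/30}.$$
Insert in turn the inequalities
$$p^{-1}hw^3\le p^2w^6+\tfrac14p^{-4}h^2,\qquad p^{-1}hw^3\le\tfrac12p^2w^6+\tfrac12p^{-4}h^2.$$
Since $|p-1|\le2\epsilon$, these give the two bounds in (9) with $w$ in place of $v$. By (12), $|v|\le(1+3\epsilon)\max(|w|,1)$, so (9) follows.

For general $\bar w$, use
$$(w^3-\bar w^3)e^3\ge \tfrac14e^6,\qquad H^2\le C_0(h-\bar h)^2+C_0\epsilon^2(h^2+\bar w^6).$$
Then (14) and Young's inequality give (10) with $w$ in place of $v$. By (12) and the bound (9) for $w$, replacing $w$ by $v$ only changes the constants. ∎

We now patch these estimates together. Fix $\chi_*\in C_c^\infty(\mathbb R^3)$ equal to $1$ on $B$.

**Proposition 8.** Given $R$, $\eta>0$ and $\alpha>\frac12$, there are $C,\delta_0>0$ and, for $\delta\le\delta_0$, an event $A$ with $\mathbb P(A)>\frac12$ on which the following hold. First, $\sup_{t\in[0,1]}\|\chi_*X(t)\|_{\mathcal C^{-\alpha}}\le C$. Second, if $u\in C^\infty(P)$ solves (1) with an additional forcing $h\in L^2(P)$, then for all $t\in[R^2,1]$ and $\bar w\in C^\infty(\bar P)$,
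$$\max\big\{\|v(t)\|^4_{L^4(B_R)},\|v\|^6_{L^6(P_R)}\big\}\le(1+\eta)\|h\|_{L^2(P)}^2+C, \tag{16}$$
$$\|(v-\bar w)(t)\|_{L^4(B_R)}^4+\|v-\bar w\|^6_{L^6([R^2,t]\times B_R)}\le C_0\|h-\bar h\|^2_{L^2((0,t]\times B)}+\eta E_P+C. \tag{17}$$

*Proof.* Choose $\epsilon\le\frac1{10}$ with $C_0\epsilon\le\eta/2$. Then choose $\ell\le R/2$ so that $\mathbb P(\Omega_\ell^\epsilon)\ge\frac45$, and put $\delta_0=\ell$. The stated norm of $X$ is tight uniformly in $\delta$, so for large $C$ its bound holds with probability at least $\frac45$. Let $A$ be the intersection of these two events.

Cover $P_R$ by the interiors, relative to $P$, of finitely many boxes $z_i+\ell\cdot Q\subset P$. Take subordinate smooth $\chi_i\ge0$ with $\sum\chi_i\le1$, and with equality on $P_R$. Apply Proposition 7 in each box, undo the scaling using (5), and sum over $i$.

The leading terms sum without loss. Since $\ell$ is fixed, the remainders sum to at most $CE_P^{29/30}\le\frac\eta2E_P+C$. For (16), take $\bar w=0$. ∎

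## 5. The tail estimates

Let $A$ be a Borel set of noises with $\mathbb P(A)>\frac12$. By inner regularity we may take it compact. Borell's inequality [B] gives
$$\mathbb P\big(A+\{h:\|h\|_{L^2}\le r\}\big)\ge1-e^{-r^2/2}. \tag{18}$$
By the Cameron–Martin formula, $\mathbb P(A+h)=\mathbb E[\mathbf 1_Ae^{-\langle\xi,h\rangle-\|h\|^2/2}]$. Since $\mathbb P(\langle\xi,h\rangle>2\|h\|_{L^2})\le\frac14$, we get
$$\mathbb P(A+h)\ge\tfrac14\exp\big(-\tfrac12\|h\|_{L^2}^2-2\|h\|_{L^2}\big). \tag{19}$$

If $\xi=\xi'+h$, a solution for $\xi$ solves the equation for $\xi'$ with forcing $h_\delta=\rho_\delta*h$. We have $\|h_\delta\|_{L^2}\le\|h\|_{L^2}$, and $h_\delta\to h$ in $L^2$. Write $X'$ for the linear solution built from $\xi'$.

**Proof of Theorem 2.** Take $A$ from Proposition 8. On the event in (18), write $\xi=\xi'+h$ with $\xi'\in A$ and $\|h\|_{L^2}\le r$. Put $Y=\chi_*X'$ and apply (16). ∎

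**Proof of Theorem 1(c).** Rescale at $z_0=(1,0)$ with $\ell=1/\lambda$. For large $\lambda$ we have $z_0+\ell\cdot Q\subset P_R$, and $A=\Omega_\ell^{1/10}$ has probability greater than $\frac12$.

Fix a nonzero smooth $g$ supported in the interior of $Q$. Define $h$ by $\hat h=\Lambda\mathcal Lg$, where $\Lambda$ is a large constant. For $\xi=\xi'+h$ we have $\hat X=\hat X'+\Lambda\rho_{\delta/\ell}*g$. If $\xi'\in A$ and $\delta\le\ell$, then (9) gives, for every solution,
$$\|\hat u-\hat X'\|_{L^6(\operatorname{supp}g)}\le C\Lambda^{1/3}.$$
For small $\delta/\ell$ it follows that
$$\|\hat u-\hat X\|_{L^6(Q)}\ge\tfrac12\Lambda\|g\|_{L^6}-C\Lambda^{1/3}.$$
Fix $\Lambda$ so that the right side exceeds $|Q|^{1/6}$. Then $\|v\|_{L^\infty(P_R)}\ge1/\ell=\lambda$. By (5), $\|h\|_{L^2}^2=C\lambda$, and (19) completes the proof. ∎

**Proof of Theorem 3.** We prove each bound for all solutions simultaneously, for $\delta$ small depending on $\lambda$. The portmanteau theorem then transfers it to limit solutions. For upper bounds we use the open sets on which a linear functional, or a lower semicontinuous norm, exceeds a given level. For lower bounds we use closed half-spaces. Choose $R$ so that $t\ge R^2$ and the given supports lie in $B_R$ or $P_R$.

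*Upper bounds in (a) and (b).* By Theorem 2 and Hölder's inequality, with probability at least $1-e^{-r^2/2}$,
$$\begin{aligned}\langle u(t),\psi\rangle&\le C+\|\psi\|_{L^{4/3}}\big((1+\eta)r^2+C\big)^{1/4},\\ \langle u,\Psi\rangle&\le C+\|\Psi\|_{L^{6/5}}\big((1+\eta)r^2+C\big)^{1/6}.\end{aligned}$$
Choose $r$ so that the relevant right side equals $\lambda-1$. Let $\lambda\to\infty$, and then $\eta\to0$.

*Lower bound in (a).* Fix $I>\|\psi\|_{L^{4/3}}^{-4}$. By duality there is $g\in C_c^\infty(B)$ with $\langle g,\psi\rangle>1$ and $\int g^4<I$. For $s\le0$, the function
$$y_0(s,x)=g(x)\big(1-2sg(x)^2\big)^{-1/2}$$
satisfies $\partial_sy_0=y_0^3$. Hence
$$\int_{s\le0}(\partial_sy_0+y_0^3)^2=\int_{s\le0}\partial_s(y_0^4)=\int g^4 .$$

Since $|y_0|\le(2|s|)^{-1/2}$, cutting $y_0$ off smoothly on $[-2T,-T]$ changes this integral by $o(1)$ as $T\to\infty$. So there is $y\in C_c^\infty(\mathbb R\times B)$ with $y(0,\cdot)=g$ such that $k=(\partial_sy+y^3)\mathbf 1_{s\le0}$ has $\|k\|_{L^2}^2<I$. Put
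$$\bar w(s,x)=\lambda y\big(\lambda^2(s-t),x\big),\qquad h(s,x)=\lambda^3k\big(\lambda^2(s-t),x\big). \tag{20}$$

Then $\|h\|_{L^2}^2<I\lambda^4$ and $E_P\le C_y\lambda^4$. Up to time $t$ we have $h-\bar h=\Delta\bar w$, whose $L^2$ norm is bounded in $\lambda$. On $A+h$, with $A$ from Proposition 8 and $\delta$ small, (17) gives
$$\|u(t)-X'(t)-\lambda g\|^4_{L^4(B_R)}\le C_y\eta\lambda^4+C .$$

Also $|\langle X'(t),\psi\rangle|\le C$. Taking first $\eta$ small and then $\lambda$ large, we obtain $\langle u(t),\psi\rangle\ge\lambda$ on $A+h$. By (19), this event has probability at least $\exp(-\frac12I\lambda^4-O(\lambda^2))$. Finally let $I$ decrease to $\|\psi\|_{L^{4/3}}^{-4}$.

*Lower bound in (b).* Fix $I>\|\Psi\|_{L^{6/5}}^{-6}$, and choose $g\in C_c^\infty((0,1)\times B)$ with $\langle g,\Psi\rangle>1$ and $\int g^6<I$. Put $\bar w=\lambda g$ and $h=\lambda^3g^3$, so that $h-\bar h=-\lambda\mathcal Lg$. On $A+h$, for small $\delta$, (17) gives
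$$\|u-X'-\lambda g\|_{L^6(P_R)}^6\le C_g(\eta\lambda^6+\lambda^2)+C.$$
Conclude as in (a), using $\|h\|_{L^2}^2<I\lambda^6$.

*Upper bound in (c).* Let $r\ge1$. Theorem 2 and Bernstein's inequality give, outside probability $e^{-r^2/2}$,
$$\|\Delta_j(\chi u(t))\|_\infty\lesssim2^{j\alpha}+2^{3j/4}r^{1/2}\quad\text{for all }j. \tag{21}$$
For $\alpha\ge\frac34$ this bounds the norm by $Cr^{1/2}$, as required.

Let $\alpha<\frac34$. The Gaussian field $\Delta_j(\chi X(t))$ has variance $O(2^j)$ and expected supremum $O(2^{j\alpha})$. Apply Gaussian concentration with deviation $2^{j/2}(r+j+1)$ and take a union bound over $j$. Combining this with Theorem 1(a), we get, outside probability $Ce^{-cr^2}$,
$$\|\Delta_j(\chi u(t))\|_\infty\lesssim r^2+2^{j\alpha}+2^{j/2}r\quad\text{for all }j. \tag{22}$$
Use (21) when $2^j\le r^2$ and (22) otherwise. This gives $\|\chi u(t)\|_{\mathcal C^{-\alpha}}\lesssim r^{2-2\alpha}$, which is the upper bound with $\beta=1/(1-\alpha)$.

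*Lower bound in (c).* For $\alpha\ge\frac34$ it follows from (a). For $\alpha<\frac34$, rescale at $z_0=(t,x_0)$, where $\chi=1$ near $x_0$, with $\ell$ small.

Fix a nonzero $g\in C_c^\infty((-1,1)^3)$. In the rescaled variables, define $\bar w$ and $\hat h$ by (20), with terminal time $0$ and a large constant $\Lambda$ in place of $\lambda$. On $\Omega_\ell^\epsilon+h$, for small $\delta/\ell$, (10) gives
$$\|\hat u(0)-\hat X'(0)-\Lambda g\|_{L^4(\operatorname{supp}g)}^4\le C\epsilon\Lambda^4+C\Lambda^{58/15}.$$
By (G1) and (G2), $|\langle\hat X'(0),g\rangle|\le C$. So we can fix $\epsilon$ small and $\Lambda$ large, independently of $\ell$, such that $\langle\hat u(0),g\rangle\ge1$ on this event.

By (5) and (19), the event has probability at least $e^{-C/\ell}$. In the original variables the inequality reads
$$\big\langle u(t),\ell^{-3}g((\cdot-x_0)/\ell)\big\rangle\ge\ell^{-1}.$$
The left side is at most $C\ell^{-\alpha}\|\chi u(t)\|_{\mathcal C^{-\alpha}}$. Choosing $\ell=(C\lambda)^{-1/(1-\alpha)}$ completes the proof. ∎

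**Proof of Corollary 4.** On a torus of side larger than $2L$, the noise restricted to a small neighbourhood of $P$ is white noise. By the convergence theorem of [H] and global existence [MoW], the stationary dynamics restricted to $P$ is a limit solution. Theorem 3 therefore applies, uniformly in the size of the torus. Its bounds pass to weak limits by the same portmanteau argument. The statement about $\beta$ follows from part (a) applied to $\pm\psi$. ∎
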